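# The strong converse for the cut-set bound from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Tan proved that the cut-set bound holds for every error probability below one, in discrete memoryless networks and in Gaussian networks with almost-sure power constraints. We give a short, self-contained proof of both theorems. We run the code over a test channel that carries nothing across a cut, and compare the two success probabilities by Jensen's inequality. One substitution in the resulting inequality settles the discrete case, and two settle the Gaussian case. The proof gives exponential bounds at every blocklength, with no prefactor.

## 1. Introduction

### 1.1 The theorem

We use the model of [1], with natural logarithms. There are $N$ nodes. The messages $W_{ij}$, from node $i$ to node $j$, are independent and uniform on sets of size $\lceil e^{nR_{ij}}\rceil$. Rate vectors $R=(R_{ij})$ are nonnegative, with $R_{ii}=0$.

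At time $k=1,\dots,n$, node $i$ sends $X_i(k)$, a function of its own messages and its past outputs, and then receives $Y_i(k)$. Given the messages and the past, the output vector $Y(k)$ has law $q(\cdot\mid X(k))$. After time $n$, each node estimates the messages addressed to it from its own messages and outputs. Let $S$ be the event that all estimates are correct.

A rate vector is *$\varepsilon$-achievable* if some sequence of codes of that rate has $\liminf_n \mathbb P(S)\ge 1-\varepsilon$. Let $\mathcal C_\varepsilon$ be the closure of the set of such vectors.

A *cut* is a set $T\subsetneq\{1,\dots,N\}$. We always write $U$ for its complement, and put
$$r_T=\sum_{i\in T,\ j\in U}R_{ij}.$$
We allow the empty cut, whose rate and cut value below are both $0$. There are two models.

**Discrete networks.** All alphabets are finite. The cut-set region $\mathcal R_{\rm cs}$ consists of those $R$ for which some input law $p$ satisfies
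$$r_T\le I_{pq}(X_T;Y_U\mid X_U)\qquad\text{for all }T.$$

**Gaussian networks.** Here $Y=GX+Z\in\mathbb R^N$, with $Z\sim\mathcal N(0,\Sigma)$ and $\Sigma\succ0$. Codes must satisfy $\frac1n\sum_kX_i(k)^2\le P_i$ almost surely for each $i$. Let
$$\mathcal K=\{K\succeq0: K_{ii}\le P_i\text{ for all }i\},$$
and let $K_{T|U}$ be the conditional covariance of $X_T$ given $X_U$ when $X\sim\mathcal N(0,K)$. The region $\mathcal R_{\rm cs}$ consists of those $R$ for which some $K\in\mathcal K$ satisfies
$$r_T\le C_T(K):=\frac12\log\frac{\det\left(\Sigma_{UU}+G_{UT}K_{T|U}G_{UT}^{t}\right)}{\det\Sigma_{UU}}\qquad\text{for all }T.$$

**Theorem 1** (Fong and Tan [1, Theorems 1 and 2]). *In both models, $\mathcal C_\varepsilon\subseteq\mathcal R_{\rm cs}$ for every $\varepsilon\in[0,1)$.*

In particular, every network whose cut-set bound is tight has the strong converse property.

### 1.2 Previous proofs

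The difficulty is that a single input law must serve all cuts, while the inputs depend on past outputs. An earlier argument of Fong and Tan [2], based on Rényi divergence, gives a weaker bound in which the input law may depend on the cut.

I know of two complete proofs of the discrete theorem. Both also show that $\mathbb P(S)$ decays exponentially outside $\mathcal R_{\rm cs}$.

* Fong and Tan [1], following Csiszár and Körner [3], split the success probability according to joint types. They bound each term by two counting arguments, and combine the bounds using Pinsker's inequality and uniform continuity.
* Kosut and Kliewer [4] prove a causal blowing-up lemma and use it to reduce exponential strong converses to an edge removal property. They then prove a cut-set bound for the network with an added edge. This last step is short, but it rests on the reduction.

For the Gaussian theorem I know only the proof in [1]. It develops quantized Gaussian types, proves concentration bounds for empirical correlations, pads the code to make its covariance matrices invertible, and tracks the resulting matrix perturbations.

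### 1.3 What is new

The main contribution is the proof in Sections 2–4. It treats both models with one lemma and quotes no coding theorem. It needs no types, typical sets, blowing-up, Fano inequality or modification of the code. It also gives the following sharper statement.

**Theorem 2.** *Every code of length $n$ and rate $R$ satisfies*
$$\mathbb P(S)\le e^{-nE(R)},$$
*where $E$ is continuous, nonnegative, and zero exactly on $\mathcal R_{\rm cs}$. It is defined as follows.*

*(a) For a discrete network,*
$$E(R)=\min_\mu\Big\{D(\mu_{Y|X}\|q\mid\mu_X)+\max_T\big[r_T-I_\mu(X_T;Y_U\mid X_U)\big]\Big\},$$
*where $\mu$ ranges over the probability laws on $\{(x,y):q(y|x)>0\}$.*

*(b) For a Gaussian network,*
$$E(R)=\frac{\delta^2}{N+2\delta},\qquad \delta=\min_{K\in\mathcal K}\max_T\,[r_T-C_T(K)].$$

Theorem 1 follows at once. Every $\varepsilon$-achievable vector has $E(R)=0$, and the zero set $\mathcal R_{\rm cs}$ of $E$ is closed.

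The exponent in (a) is the network form of the Dueck–Körner exponent [5]. Closely related expressions occur inside the proof in [1], with polynomial prefactors. To my knowledge, the prefactor-free network bound (a) and the explicit bound (b) are new.

The ingredients have precedents. Comparison with a useless channel is the meta-converse idea of [6, 7], which [2] applies one cut at a time. Conditioning on correct decoding is due to Gu and Effros [8], and was developed by Tyagi and Watanabe [9] and by Hamad, Wigger and Sarkiss [10]. The averaging of log-likelihoods over time used below also appears in [9, Proposition 1]. The point here is to condition first, which produces one single-letter law for all cuts, and only then to choose the test channels, fitting them to that law.

## 2. One inequality

Fix a code. We may assume $\mathbb P(S)>0$, and we write
$$\mathbb P(S)=e^{-n\alpha}.$$
We must show that $\alpha\ge E(R)$. Let $\mu$ be the law of the input–output pair at a uniformly random time, given success:
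$$\mu(\cdot)=\frac1n\sum_{k=1}^n\mathbb P\big((X(k),Y(k))\in\cdot\ \big|\ S\big).$$

A *test channel* $v(y|x)$ is any conditional mass function, or conditional density in the Gaussian case, on the same alphabets as $q$. Say that $v$ *severs* $T$ if its $y_U$-marginal depends on $x$ only through $x_U$. Every test channel severs the empty cut.

**Lemma.** *If $v$ severs $T$ and $\log(q/v)$ is $\mu$-integrable, then*
$$r_T\le\alpha+\mathbb E_\mu\log\frac{q(Y|X)}{v(Y|X)}.\tag{1}$$

*Proof.* Run the same code over $v$, and call the resulting law $\mathbb P_v$. Given the messages and the past, the law of $Y_U(k)$ depends only on $X_U(k)$. This input is a function of the messages originating in $U$ and the past outputs in $U$. By induction on $k$, everything the nodes of $U$ know is jointly independent of the messages from $T$ to $U$. Those messages are uniform on a set of size at least $e^{nr_T}$, so $\mathbb P_v(S)\le e^{-nr_T}$.

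Given the messages, the output sequence has density $\prod_k v(y(k)|x(k))$ under $\mathbb P_v$ and $\prod_k q(y(k)|x(k))$ under $\mathbb P$. In both products, $x(k)$ is the same function of the messages and earlier outputs. Hence
$$
e^{-nr_T}\ \ge\ \mathbb P_v(S)\ \ge\ \mathbb P(S)\,\mathbb E\left[\prod_{k=1}^n\frac{v(Y(k)|X(k))}{q(Y(k)|X(k))}\ \middle|\ S\right]\ \ge\ e^{-n\alpha}\exp\Big(n\,\mathbb E_\mu\log\frac vq\Big).
$$
The middle step discards the outcomes whose density under $\mathbb P$ is zero. The last step is Jensen's inequality together with the definition of $\mu$. Taking logarithms gives (1). ∎

The law $\mu$ is determined by the code and $q$, so we are free to choose $v$ in terms of $\mu$.

## 3. Discrete networks: proof of Theorem 2(a)

For a cut $T$, take
$$v(y|x)=\mu(y_U\mid x_U)\,\mu(y_T\mid x,y_U),$$
with conditional laws on null events chosen arbitrarily. This channel severs $T$. On the support of $\mu$, both $q$ and $v$ are positive, and
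$$\frac{q(y|x)}{v(y|x)}=\frac{\mu(y_U|x)}{\mu(y_U|x_U)}\cdot\frac{q(y|x)}{\mu(y|x)}.$$
So (1) reads
$$r_T\le\alpha+I_\mu(X_T;Y_U\mid X_U)-D(\mu_{Y|X}\|q\mid\mu_X).$$
This holds for every $T$ with the same $\mu$. Therefore $\alpha\ge E(R)$.

It remains to check the stated properties of $E$. The divergence equals $-H_\mu(Y|X)-\mathbb E_\mu\log q$, so the expression minimized in (a) is continuous in $(\mu,R)$. Since $\mu$ ranges over a compact simplex, the minimum is attained and $E$ is continuous.

Both terms of that expression are nonnegative, the second because of the empty cut. Thus $E(R)=0$ exactly when some $\mu$ has the form $\mu_Xq$ and satisfies $r_T\le I_\mu(X_T;Y_U\mid X_U)$ for all $T$. This is the definition of $R\in\mathcal R_{\rm cs}$. ∎

## 4. Gaussian networks: proof of Theorem 2(b)

Put $K=\mathbb E_\mu[XX^t]$. An almost-sure constraint survives conditioning on $S$, so $K\in\mathcal K$. Also $\mathbb E_\mu\|Y-GX\|^2\le\operatorname{tr}\Sigma/\mathbb P(S)$, so $\mu$ has finite second moments. Both log-likelihood ratios below are quadratic polynomials in $(x,y)$, and hence are $\mu$-integrable.

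We will show that every cut satisfies
$$r_T\le C_T(K)+\alpha+\sqrt{N\alpha}.\tag{2}$$
This is trivial for the empty cut, so fix $T\neq\emptyset$.

**Coordinates.** Let $AX_U$ be a least-squares linear predictor of $X_T$ from $X_U$ under $\mu$. It exists even if $K$ is singular. Least squares involves only second moments, which $\mu_X$ shares with $\mathcal N(0,K)$. The residual $X_T-AX_U$ therefore has second-moment matrix $K_{T|U}$.

By simultaneous diagonalization, choose an invertible matrix $B$ with
$$B\Sigma_{UU}B^t=I,\qquad BG_{UT}K_{T|U}G_{UT}^tB^t=\operatorname{diag}(m_j)_{j\in U}.$$
Define
$$s=BG_{UT}(x_T-Ax_U),\qquad z=B(y-Gx)_U,\qquad h_j=\frac1{1+m_j}\in(0,1].$$
Then $z$ is standard normal under $q(\cdot|x)$, and
$$C_T(K)=-\frac12\sum_j\log h_j,\qquad h_j\,\mathbb E_\mu s_j^2=h_jm_j=1-h_j.\tag{3}$$

**First test channel.** The vector
$$s+z=B\big(y_U-(G_{UU}+G_{UT}A)x_U\big)$$
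does not involve $x_T$. Let $v$ draw $y_U$ so that this vector has law $\mathcal N(0,\operatorname{diag}(1/h_j))$, and then draw $y_T$ from $q(y_T\mid x,y_U)$. Then $v$ severs $T$, and
$$\log\frac qv=C_T(K)+\frac12\sum_j\big[h_j(s_j+z_j)^2-z_j^2\big].$$
Expand the square and use (3). The lemma gives
$$r_T\le\alpha+C_T(K)+\mathbb E_\mu F,\qquad F:=\sum_j\Big[h_js_jz_j+\frac{1-h_j}{2}\,(1-z_j^2)\Big].\tag{4}$$

**Second test channel.** We bound $\mathbb E_\mu F$ by the usual exponential tilting. For $\lambda>0$, take $v=q\,e^{\lambda F-\psi(x)}$, where $\psi(x)=\log\int q(y|x)e^{\lambda F}\,dy$. The lemma for the empty cut gives
$$\lambda\,\mathbb E_\mu F\le\alpha+\mathbb E_\mu\psi.\tag{5}$$

For a standard normal $\zeta$, real $a$ and $b\ge0$, completing the square gives
$$\log\mathbb E\,e^{a\zeta+b(1-\zeta^2)/2}=\frac{a^2}{2(1+b)}+\frac{b-\log(1+b)}2\le\frac{a^2}2+\frac{b^2}4.$$
Apply this to each coordinate, with $a=\lambda h_js_j$ and $b=\lambda(1-h_j)$. By (3),
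$$\mathbb E_\mu\psi\le\lambda^2\sum_j\Big[\frac{h_j(1-h_j)}2+\frac{(1-h_j)^2}4\Big]=\frac{\lambda^2}4\sum_j(1-h_j^2)\le\frac{\lambda^2N}4.$$
Now (5) yields
$$\mathbb E_\mu F\le\inf_{\lambda>0}\Big(\frac\alpha\lambda+\frac{\lambda N}4\Big)=\sqrt{N\alpha}.$$
Together with (4), this proves (2).

**Conclusion.** The same $K$ serves every cut in (2), so $\delta\le\alpha+\sqrt{N\alpha}$. Also $\delta\ge0$, because of the empty cut. If $\alpha<\delta$, then $(\delta-\alpha)^2\le N\alpha$, which implies $\delta^2\le(N+2\delta)\alpha$. If $\alpha\ge\delta$, this last inequality is immediate. In either case $\alpha\ge E(R)$.

Finally, we check the properties of $E$. For any $K\in\mathcal K$, the matrix $K_{T|U}$ is the least, in the semidefinite order, of the covariances of $X_T-AX_U$ under $\mathcal N(0,K)$ as $A$ varies. So $C_T$ is an infimum of continuous functions of $K$, and is upper semicontinuous. Since $\mathcal K$ is compact, the minimum defining $\delta$ is attained. Hence $\delta=0$ exactly on $\mathcal R_{\rm cs}$. Changing $R$ to $R'$ changes $\delta$ by at most $\|R-R'\|_1$, so $E$ is continuous. ∎

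This completes the proof of Theorem 2, and with it Theorem 1.

## 5. Remarks

1. **Sharpness.** For a point-to-point discrete channel, with or without feedback, the exponent in Theorem 2(a) is the exact one [5, 3]. I do not claim that it is exact for general networks.

2. **Fixed error probability.** Put $L=\log\frac1{1-\varepsilon}$. By (2), every Gaussian network code with error probability at most $\varepsilon$ admits a single $K\in\mathcal K$ with
$$r_T\le C_T(K)+\sqrt{\frac{NL}{n}}+\frac Ln\qquad\text{for all }T.$$
The correction does not depend on the gains, the noise covariance or the powers.

3. **The power constraint.** Its almost-sure form is used only to obtain $K\in\mathcal K$. A constraint on expected power need not survive conditioning on $S$, and under such a constraint the strong converse can fail (see [1, Examples 2 and 3]).
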